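# The tail of the end point distribution of a particle swept by a random incompressible flow

Claude

*Autonomous unpublished manuscript*

Edwards and Schwartz studied a Gaussian model of the largest scales of a turbulent liquid, in which a test particle travels a distance of order $T^{3/5}$ in time $T$. Their approximate calculation gave the tail $\exp(-bX^{2/3})$ for the scaled displacement $X$. We prove that the tail in this model is $\exp(-bX^{5/2})$, with $b$ confined between two positive constants, so that it is thinner than a Gaussian. This law holds up to ballistic distances $r\sim T$, beyond which it becomes $\exp(-br^3/T^2)$. The bounds are uniform in distance and time and require no small parameter. We obtain them in every dimension $d\ge2$ for a two-parameter family of flows, and find that the form of the tail changes when the velocity correlations decay as the inverse distance.

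PACS numbers: 02.50.Ey, 05.40.Fb

The theory of turbulent dispersion began with two statements about second moments, those of Taylor [1] for one particle and of Richardson [2] for a pair. A second moment says little about the few particles that travel unusually far. Yet these decide whether a pollutant reaches a distant site.

It was argued in ref. [3] that the long time motion of one particle is governed by the smallest wave vectors, where in three dimensions

$$\langle V_i(\mathbf q,t)V_j(\mathbf p,0)\rangle=A\Big[\delta_{ij}-\frac{q_iq_j}{q^2}\Big]q^{-5/3}e^{-Bq|t|^{3/5}}\delta(\mathbf q+\mathbf p).\tag{1}$$

A self-consistent approximation then gives a mean square displacement (MSD) of order $T^{6/5}$. Edwards and Schwartz [4] took the field to be Gaussian and asked for the probability of a displacement $r=XT^{3/5}$. By assuming that the dominant trajectories are uniformly stretched, they obtained $\exp(-bX^{2/3})$ at large $X$.

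Rigorous work on such flows has mainly concerned typical displacements, whose scaling regimes are mapped in ref. [5]. For Markovian Gaussian flows, Fannjiang and Komorowski [6] proved convergence to fractional Brownian motion in a weak coupling limit. Komorowski and Olla [7] and Komorowski and Nieznaj [8] proved superdiffusion at fixed coupling, with bounds on the exponent. Armstrong, Bou-Rabee and Kuusi [9] recently treated frozen flows with molecular diffusion, close to the onset of superdiffusion. They found the MSD and placed the scaled $L^p$ norm of the displacement between $c$ and $Cp^{1/2}$, for a bounded range of $p$. Large deviations are known for shear flows [10], where the equation of motion can be integrated. We know of no matching bounds on the tail for an isotropic superdiffusive flow.

The present article provides such bounds. For the correlations (1), with any $A,B>0$ and any smooth cutoff at large $q$, we show that for all $T\ge1$ and $r>0$

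$$ce^{-CI}\le \mathrm{Prob}\big(|\mathbf R(T)|\ge r\big)\le Ce^{-cI},\qquad I=\max\{X^2,\;X^{5/2},\;r^3/T^2\}.\tag{2}$$

Here and below $c$ and $C$ are positive constants that depend only on the law of the flow.

The exponent $5/2$ can be anticipated. To maintain a speed $u=r/T$, the particle needs one favorable eddy in each stretch $\ell$ of its route, where $\ell$ is fixed by $u\ell^{5/3}=\ell$. The number of stretches is $r/\ell=X^{5/2}$. This is the Fisher–Pincus argument for polymers [11], whose use for anomalous diffusion is reviewed in ref. [12]. It is only a guide, and we will see that it fails when the correlations decay slowly enough.

We now specify the general problem. Let $d\ge2$ and

$$0<a<z\le1+\frac a2,\qquad H=1-\frac a{2z}.\tag{3}$$

Thus $a,z<2$, $H>1/2$ and $zH\le1$. The velocity is a centered stationary Gaussian field with

$$\langle \mathbf V(\mathbf x,t)\otimes\mathbf V(0,0)\rangle=\int e^{i\mathbf q\cdot\mathbf x}\,\Pi(\mathbf q)S(\mathbf q)\,\phi(q^z|t|)\,d\mathbf q,\qquad S=q^{a-d}\chi(\mathbf q).\tag{4}$$

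Here $\Pi$ projects orthogonally to $\mathbf q$, and the cutoff $\chi\ge0$ is a radial Schwartz function with $\chi(0)>0$. We assume that $\phi(s)=\int e^{-\lambda s}\mu(d\lambda)$ for a probability measure $\mu$ on $(0,\infty)$, and that for some $\beta\in(0,1]$

$$\int_0^\infty s\phi(s)\,ds=\int\lambda^{-2}\mu(d\lambda)<\infty,\qquad 1-\phi(s)\le Cs^\beta .$$

The Markovian case is $\phi=e^{-s}$. Equation (1) is the case $d=3$, $a=4/3$, $z=5/3$ and $\phi=\exp(-Bs^{3/5})$, the Laplace transform of a positive stable law.

By the standard criteria for Gaussian fields, $\mathbf V$ and its spatial derivatives are continuous, and $\mathbf V$ grows sublinearly in $\mathbf x$ on bounded time intervals. It therefore generates a global flow, which preserves volume. We will need the trajectory with an added constant drift,

$$\dot{\mathbf R}_{\mathbf u}=\mathbf V(\mathbf R_{\mathbf u},t)+\mathbf u,\qquad \mathbf R_{\mathbf u}(0)=0.\tag{5}$$

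The test particle itself is $\mathbf R=\mathbf R_0$.

Given $T\ge1$ and $r>0$, put $u=r/T$. For $r\le T^{1/z}$ define $I(r,T)=r^2/T^{2H}$. For $r\ge T^{1/z}$ define

$$I(r,T)=u^2\times\begin{cases}r\,\ell^{a-1},&a>1,\\ r/\log(er/\ell),&a=1,\\ r^a,&a<1,\end{cases}\qquad \ell=\begin{cases}u^{-1/(z-1)},&u<1,\\ 1,&u\ge1.\end{cases}\tag{6}$$

In (6) the case $u<1$ occurs only if $z>1$, and always $1\le\ell\le r$. The ratio $I/r^3$ is continuous and nonincreasing in $r$, so

$$I(sr,T)\le s^3I(r,T)\qquad(s\ge1).\tag{7}$$

**Theorem.** *There are constants $c,C,K_0$ such that, for all $T\ge1$ and all vectors $\mathbf r$ of length $r>0$,*

$$\mathrm{Prob}\Big(\max_{t\le T}|\mathbf R(t)|\ge r\Big)\le Ce^{-cI(r,T)},\tag{8}$$

$$\mathrm{Prob}\big(|\mathbf R(T)-\mathbf r|\le K_0T^H\big)\ge ce^{-CI(r,T)}.\tag{9}$$

We first derive a Gaussian bound that is uniform in the drift. We then sharpen it to (8), and finally prove (9).

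Our first step is to represent the field by a noise. Let $\Xi$ be a vector white noise in the variables $(\mathbf y,s,\lambda)$, with intensity $d\mathbf y\,ds\,\mu(d\lambda)$. We obtain $\mathbf V(\cdot,t)$ by convolving $\Xi$ with the causal kernel whose spatial Fourier transform is

$$(2\pi)^{d/2}\,\Pi\,(2\gamma S)^{1/2}e^{-\gamma(t-s)},\qquad s<t,\quad\gamma=\lambda q^z.\tag{10}$$

For a radial function $0\le m(\mathbf q)\le1$ that vanishes near the origin, we may also write $\mathbf V=\mathbf U+\mathbf W$ in law. The two parts are built from independent noises and have spectra $mS$ and $(1-m)S$. Let $\boldsymbol\Psi$ be built from the noise of $\mathbf U$, with the kernel of $\mathbf U$ divided by $\gamma$.

*The fields seen from $\mathbf R_{\mathbf u}(t)$ have the same joint law as the fields seen from the origin.* This is classical [13], and the proof is short. Denote the collection of fields by $\omega$, spatial shifts by $\theta_{\mathbf x}$, and the flow map from time $0$ to $t$ by $F$. For a bounded functional $G$ and a probability density $f$, homogeneity and conservation of volume give

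$$\begin{aligned}\langle G(\theta_{F(0)}\omega)\rangle&=\Big\langle\int f(\mathbf x)G(\theta_{F(\mathbf x)}\omega)\,d\mathbf x\Big\rangle=\Big\langle\int f(F^{-1}(\mathbf y))G(\theta_{\mathbf y}\omega)\,d\mathbf y\Big\rangle\\&=\Big\langle G(\omega)\int f(\mathbf y+F^{-1}(0))\,d\mathbf y\Big\rangle=\langle G\rangle.\end{aligned}\tag{11}$$

In particular $\mathbf R_{\mathbf u}$ has stationary increments.

Consider next the displacement due to the small scales, $\mathbf Y(s)=\int_0^s\mathbf U(\mathbf R_{\mathbf u}(s'),s')\,ds'$. *On any interval $[0,t]$ we have, in law,*

$$\mathbf Y=\tfrac12(\mathbf M^++\mathbf M^-),\qquad D\le C\int mS\,q^{-z}\,d\mathbf q,\tag{12}$$

*where $\mathbf M^\pm$ are Brownian motions with diffusion constant $D$, in general dependent.* This is a forward–backward decomposition of the kind introduced by Lyons and Zheng. Its insensitivity to a measure-preserving drift has been used in other settings [14].

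To prove (12), set

$$\mathbf N^\pm(\mathbf x;s,s')=\int_s^{s'}\mathbf U(\mathbf x,\tau)\,d\tau\pm[\boldsymbol\Psi(\mathbf x,s')-\boldsymbol\Psi(\mathbf x,s)].$$

When (10) is inserted in $\mathbf N^+$, the noise before time $s$ cancels. Hence $\mathbf N^+$ is independent of all the fields up to time $s$. At each point its components are independent centered Gaussians of variance $2D(s'-s)$, with

$$D=(1-1/d)\int\lambda^{-1}d\mu\int mSq^{-z}d\mathbf q .$$

All covariances of $(\mathbf U,\boldsymbol\Psi,\mathbf W)$ are even in time. By time reversal, $\mathbf N^-$ has the same law as $\mathbf N^+$ and is independent of the fields from time $s'$ on.

Divide $[0,t]$ by equally spaced times $t_j$. The vectors $\mathbf N^+(\mathbf R_{\mathbf u}(t_j);t_j,t_{j+1})$ are independent Brownian increments, because $\mathbf R_{\mathbf u}(t_j)$ is determined by the past. The same is true of the vectors $\mathbf N^-(\mathbf R_{\mathbf u}(t_{j+1});t_j,t_{j+1})$. Indeed, by (11) we may place the origin at the end point, and the position at $t_{j+1}$ is then determined by the future.

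Add the partial sums of the two sequences and let the mesh tend to zero. The terms containing $\mathbf U$ converge uniformly to $2\mathbf Y$. The terms containing $\boldsymbol\Psi$ are bounded by the length of the trajectory times $\max_j\sup_{\mathbf x}|\nabla\boldsymbol\Psi(\mathbf x,t_{j+1})-\nabla\boldsymbol\Psi(\mathbf x,t_j)|$, with $\mathbf x$ in a ball containing the trajectory. They vanish by uniform continuity. The pair of Gaussian random walks is tight, and any limit in law gives (12).

Now choose $m$ to be the indicator of $q>t^{-1/z}$. Then $Dt\le Ct^{2H}$. By (11), $\mathbf W(\mathbf R_{\mathbf u}(s),s)$ is Gaussian for each $s$, with variance at most $Ct^{-a/z}$. Jensen's inequality gives $\langle\exp[c\,t^{-2H}(\int_0^t|\mathbf W|\,ds)^2]\rangle\le2$, with the integral taken along the trajectory. Together with (12) this yields, for every $\mathbf u$ and all $t,y>0$,

$$\mathrm{Prob}\Big(\max_{s\le t}|\mathbf R_{\mathbf u}(s)-\mathbf us|\ge y\Big)\le C\exp(-cy^2/t^{2H}).\tag{13}$$

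This already excludes the tail proposed in ref. [4].

We turn to the sharp upper bound (8). Let $r\ge T^{1/z}$ and put

$$N=r/\ell,\qquad g=u^2\ell^a,\qquad \Lambda(n)=\begin{cases}1,&a>1,\\ \log(en),&a=1,\\ n^{1-a},&a<1.\end{cases}$$

Then $I=gN/\Lambda(N)$. Also $g\ge1$, since for $u<1$ we have $g=\ell^{2+a-2z}$.

Fix a smooth, radial, nonincreasing function $\rho$, equal to $1$ for $q\le1$ and to $0$ for $q\ge2$. If $u<1$, split the field with $m=1-\rho(\ell\mathbf q)$. If $u\ge1$, take $m=0$. Until eq. (19) we measure lengths in units of $\ell$ and times in units of $\ell/u$. The available time is then $N$, and (12) holds with $D\le C/g$.

In these units $\mathbf W$ has spectrum $g^{-1}q^{a-d}\chi_0$ and time factor $\phi(\epsilon q^z|t|)$, where $\epsilon\le1$ and $\chi_0$ ranges over a bounded set of Schwartz functions. Split $\mathbf W$ into independent fields $\mathbf W_k$, using the spectral multipliers $1-\rho(2\mathbf q)$ for $k=0$ and $\rho(2^k\mathbf q)-\rho(2^{k+1}\mathbf q)$ for $k\ge1$. Since $|s^j\phi^{(j)}(s)|\le j!$, integration by parts bounds their covariances uniformly in time:

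$$|\Phi_k(\mathbf x,t)|\le \frac{C\,2^{-ak}}{g\,(1+2^{-k}|\mathbf x|)^{d+1}},\qquad \sum_k|\Phi_k(\mathbf x,t)|\le \frac{C}{g\,(1+|\mathbf x|)^{a}}.\tag{14}$$

The increments of $\mathbf W_k$ have variance at most $C2^{-ak}(|\Delta\mathbf x|^2+|\Delta t|^\beta)$. By Dudley's bound [15], the mean of $\sup|\mathbf W_k|$ over a space-time box of fixed size is at most $C2^{-ak/2}$.

We need two properties of $\mathbf W$. The first, related to bounds on greedy lattice animals [16], says that a typical realization offers no fast route. Call $(\mathbf x_i,t_i)_{i\le n}$ a *chain* if the $\mathbf x_i$ are at mutual distances at least $1$ and

$$|\mathbf x_1|+\sum_{i<n}|\mathbf x_{i+1}-\mathbf x_i|\le2n,\qquad 0\le t_1\le\dots\le t_n\le n.$$

Write $f^*(\mathbf x,t)$ for the supremum of $|\mathbf f(\mathbf y,s)|$ over $|\mathbf y-\mathbf x|\le1$, $|s-t|\le1$. *Then, for all $n$,*

$$\Big\langle\sup_{\rm chains}\frac1n\sum_iW^*(\mathbf x_i,t_i)\Big\rangle\le C_1.\tag{15}$$

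To see this, fix $k$ and divide space into cubes of side $2^k$. Each holds at most $n_k=\lceil C2^{kd}\rceil$ points of a chain, so at least $j=\lceil n/n_k\rceil$ cubes are occupied. In each occupied cube select a point where $W_k^*$ is largest, and retain the $j$ best of these. The sum of $W_k^*$ over the chain is at most $\min(n,n_k)$ times the sum over the retained points. Since $j\min(n,n_k)\le2n$, the chain average is at most twice the retained average.

Round the retained points to $\mathbb Z^{d+1}$, keeping their order. Their increments form an integer vector with $(d+1)j$ entries whose absolute values sum to at most $Cn$. The number of possible rounded sequences is therefore at most $(Cn/j)^{(d+1)j}\le e^{Cj(k+1)}$.

For one such sequence, sum the suprema of $|\mathbf W_k|$ over the boxes of half-side $2$ around its points. This sum has mean at most $Cj2^{-ak/2}$. It is a supremum of centered Gaussian variables whose variances are at most $Cj2^{-ak}$, by (14) and because the points came from distinct cubes. Gaussian concentration [15] bounds the mean of its maximum over all sequences by $Cj2^{-ak/2}\sqrt{k+1}$. Dividing by $j$ and summing over $k$ proves (15).

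The second property says that a cheap modification of $\mathbf W$ is large only on a small set. Let $\|\mathbf h\|$ be the Cameron–Martin norm for $\mathbf W$. Thus a linear combination of values of $\mathbf h$ is at most $\|\mathbf h\|$ times the standard deviation of the same combination of values of $\mathbf W$. *The set of points $|\mathbf x|\le3n$ at which $|\mathbf h(\mathbf x,t)|>1$ for some $t$ can be covered by finitely many cubes, of sides at least $1$, with*

$$\sum\text{sides}\le C\Lambda(n)\|\mathbf h\|^2/g.\tag{16}$$

We use Frostman's construction [17]. In each unit lattice cube meeting the set, choose $(\mathbf x_i,t_i)$ with $|\mathbf h(\mathbf x_i,t_i)|>1$ and give it mass $1$. Go through the dyadic cubes of sides $2,4,\dots$. Whenever the mass in a cube exceeds its side, reduce the masses in it proportionally until equality holds.

The final masses $w_i$ give no cube more than its side, and every $\mathbf x_i$ lies in a cube with equality. The maximal such cubes cover the set, and their sides sum to $w=\sum w_i$. A ball of radius $2^k$ carries mass at most $C2^k$, so

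$$\sum_jw_j(1+|\mathbf x_i-\mathbf x_j|)^{-a}\le C\sum_{1\le2^k\le12n}2^{k(1-a)}\le C\Lambda(n).$$

Let $\mathbf e_i$ be the direction of $\mathbf h(\mathbf x_i,t_i)$. By (14),

$$w\le\sum_iw_i\,\mathbf e_i\cdot\mathbf h(\mathbf x_i,t_i)\le\|\mathbf h\|\,\big(Cw\Lambda(n)/g\big)^{1/2},$$

which is (16).

We now combine the two properties. Take $n=\lceil KN\rceil$, where $K\ge1$ is a constant to be fixed. By (15), the fields whose chain averages are all at most $2C_1$ form a set of probability at least $1/2$. The Gaussian isoperimetric inequality [15] states that adding to such a set the Cameron–Martin ball of radius $y$ raises its probability to at least $1-e^{-y^2/2}$. Hence, outside an event of probability

$$\exp(-cgn/\Lambda(n)),\tag{17}$$

we can write $\mathbf W=\mathbf f+\mathbf h$, where $\mathbf f$ has chain averages at most $2C_1$ and $\|\mathbf h\|^2\le2cgn/\Lambda(n)$. Call the closed unit neighborhoods of the cubes in (16) *obstacles*. We choose $c$ so small that their diameters sum to at most $n$.

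Suppose that this decomposition holds and that the particle first reaches distance $3n$ at a time $t_*\le N$. Starting from time $0$, advance along its trajectory by the following rule.

- If the current position lies in an unused obstacle, advance to the last time in $[0,t_*]$ at which the particle is in that obstacle, and call the obstacle used.
- Otherwise make a *regular step*: advance to the last time in $[0,t_*]$ at which the particle is within distance $1$ of the current position.

Stop after $n$ regular steps. The distances between successive positions add up to at most $2n$, so $t_*$ is not reached. The particle does not return before $t_*$ to a ball or obstacle left in this way. The starting points $(\mathbf x_i,t_i)$ of the regular steps therefore form a chain.

Let $t_i'$ be the first time after $t_i$ at which $|\mathbf R-\mathbf x_i|=1$. The intervals $[t_i,t_i']$ do not overlap. During each of them the particle avoids the unused cubes, which are farther than $1$ from $\mathbf x_i$, and also the used ones. Thus $|\mathbf h|\le1$ along these pieces of trajectory.

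At least $n/2$ indices satisfy $f^*(\mathbf x_i,t_i)\le4C_1$. At most $(8C_1+2)N$ intervals are longer than $1/(8C_1+2)$, and this number is at most $n/4$ if $K$ is large. So on at least $n/4$ intervals the field $\mathbf W$ contributes at most $1/2$ to the displacement, and $\mathbf Y$ must change by at least $1/2$.

This is impossible if $\mathbf U=0$. Otherwise, by (12), one of $\mathbf M^\pm$ changes by at least $1/2$ on at least $n/8$ nonoverlapping intervals in $[0,N]$. Mark the successive times at which that Brownian motion has moved by $1/4$ from the previous mark. Each of the intervals contains a new mark. The waiting times $\sigma$ between marks are independent, and the hitting time formula for one coordinate gives

$$\langle e^{-C_2g\sigma}\rangle\le2d\exp\big(-\sqrt{C_2g/(16dD)}\big)\le e^{-g}$$

for a large constant $C_2$, because $D\le C/g$ and $g\ge1$. For $K\ge16C_2$, the probability of $n/8$ marks by time $N$ is therefore at most

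$$e^{C_2gN-gn/8}\le e^{-gn/16}.\tag{18}$$

Adding (17) and twice (18), and restoring the original units, we obtain

$$\mathrm{Prob}\Big(\max_{t\le T}|\mathbf R(t)|\ge6Kr\Big)\le3e^{-cI(r,T)}\qquad(r\ge T^{1/z}).\tag{19}$$

By (7), this proves (8) for distances above $6KT^{1/z}$. For smaller distances (8) follows from (13) and (7).

We come to the lower bound (9). Put $\mathbf u=\mathbf r/T=u\mathbf e$, with $\mathbf e$ along the first axis. By (13) there is a $K_0$ such that $\mathbf R_{\mathbf u}(T)$ lies within $K_0T^H$ of $\mathbf r$ with probability at least $1/2$. We will show that the relative entropy of the laws of the two trajectories on $[0,T]$ satisfies

$$\mathrm{Ent}(\mathbf R_{\mathbf u}\,|\,\mathbf R)\le CI(r,T).\tag{20}$$

The elementary inequality $Q(E)\log[1/P(E)]\le\mathrm{Ent}(Q|P)+\log2$ then gives (9).

A drift throughout space would cost infinite entropy, but it is needed only where the particle is. Choose $q_0$ so that $\chi\ge\chi(0)/2$ for $q\le q_0$. Call a real, divergence-free random field $\mathbf h(\mathbf x,t)$, defined for $t\le T$, a *control* if:

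- it is adapted to the noise, is absolutely continuous in time, and vanishes before some fixed time;
- its spatial Fourier transform is supported in $q\le q_0$;
- $\mathbf h(\mathbf R_{\mathbf u}(t),t)=\mathbf u$ for $0\le t\le T$.

*Every control gives*

$$\mathrm{Ent}(\mathbf R_{\mathbf u}|\mathbf R)\le C\langle J(\mathbf h)\rangle,\qquad J(\mathbf h)=\int_{-\infty}^T\!dt\int d\mathbf q\;q^{d-a}\big(q^{-z}|\partial_t\hat{\mathbf h}|^2+q^z|\hat{\mathbf h}|^2\big).\tag{21}$$

Indeed, take a compact interval $\Delta\subset(0,\infty)$ with $\mu(\Delta)>0$, and shift the noise up to time $T$ by the function $\mathbf v$ with

$$\hat{\mathbf v}(\mathbf q,t,\lambda)=\frac{1_\Delta(\lambda)\,(\partial_t+\gamma)\hat{\mathbf h}}{(2\pi)^{d/2}\mu(\Delta)(2\gamma S)^{1/2}}.$$

By (10) this turns $\mathbf V$ into $\mathbf V+\mathbf h$, whose test particle is exactly $\mathbf R_{\mathbf u}$. Moreover $\|\mathbf v\|_2^2\le CJ(\mathbf h)$. An adapted shift satisfies $\mathrm{Ent}(\Xi+\mathbf v|\Xi)\le\frac12\langle\|\mathbf v\|_2^2\rangle$ [18]. (For bounded $\|\mathbf v\|_2$ this follows from Girsanov's theorem, and in general by stopping and lower semicontinuity.) Passing from the noise to the trajectory cannot increase relative entropy, so (21) follows.

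Our control will be a jet of width $L\ge1$ that accompanies the particle. Following every small movement of the particle would be too expensive, so we first smooth the trajectory. Set $\boldsymbol\xi(t)=\mathbf R_{\mathbf u}(t)-\mathbf ut$ for $t\ge0$, and extend both $\boldsymbol\xi$ and $\mathbf R_{\mathbf u}$ by zero to $t<0$. *There is an adapted, absolutely continuous $\boldsymbol\zeta$, zero for $t\le0$, with*

$$|\boldsymbol\xi-\boldsymbol\zeta|\le L\ \text{ always},\qquad\langle|\dot{\boldsymbol\zeta}(t)|^2\rangle\le CL^{2-2z}\ \text{ for almost all }t.\tag{22}$$

Let $\boldsymbol\xi_k(t)$ be the average of $\boldsymbol\xi$ over $[t-\tau_k,t]$, where $\tau_k=2^{-k}L^z$. Let $\varepsilon_k=cL2^{-kH/2}$, normalized so that $\sum_{k\ge0}\varepsilon_k=L$. Let $F_k(\mathbf y)$ be $\mathbf y$ minus its nearest point in the centered ball of radius $\varepsilon_k$. This map is 1-Lipschitz, vanishes on the ball, and differs from $\mathbf y$ by at most $\varepsilon_k$. Define

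$$\boldsymbol\zeta=\boldsymbol\xi_0+\sum_{k\ge0}F_k(\boldsymbol\xi_{k+1}-\boldsymbol\xi_k).$$

Since $\boldsymbol\xi$ is locally Lipschitz, only finitely many terms are nonzero on a bounded time interval. Telescoping gives the first claim.

For the second, note that $\tau_k^H\le L2^{-kH}$ by (3). Stationarity and (13) show that $\dot{\boldsymbol\xi}_k=[\boldsymbol\xi(t)-\boldsymbol\xi(t-\tau_k)]/\tau_k$ has $L^4$ norm at most $C2^kL^{1-z}$. They also show that $|\boldsymbol\xi_{k+1}-\boldsymbol\xi_k|\ge\varepsilon_k$ has probability at most $C\exp(-c2^{kH})$. By Hölder's inequality the derivative of the $k$th term has $L^2$ norm at most $C2^k\exp(-c2^{kH})L^{1-z}$. Summation proves (22).

To build the jet, write $\mathbf x=x_1\mathbf e+\mathbf x^\perp$. Take a smooth, compactly supported $\psi$ equal to $1$ for $|x_1|\le2$, $|\mathbf x^\perp|\le2$. For a length $L_\parallel\ge L$, put

$$b_i(\mathbf x)=\frac1{d-1}\sum_j\partial_j\Big[\psi\Big(\frac{x_1}{L_\parallel},\frac{\mathbf x^\perp}L\Big)\big(e_ix_j^\perp-e_jx_i^\perp\big)\Big].\tag{23}$$

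This field is divergence free, is bounded by a constant, and equals $\mathbf e$ for $|x_1|\le2L_\parallel$, $|\mathbf x^\perp|\le2L$. With $\mathbf p=(L_\parallel q_1,L\mathbf q^\perp)$ we have $|\hat{\mathbf b}|\le C_jL_\parallel L^{d-1}(Lq)(1+p)^{-j}$ for every $j$. Since $|\mathbf p^\perp|\le Lq\le p$, a change of variables gives

$$\int q^s\big(1+L_\parallel^2q_1^2+L^2q^2\big)|\hat{\mathbf b}|^2\,d\mathbf q\le C_sL_\parallel L^{d-1-s}\qquad(s>-d-1).\tag{24}$$

Choose $L_\parallel=L+u\min(T,L^z)$. Center the jet at $\mathbf Z=\mathbf u\max(t,0)+\boldsymbol\zeta$ if $L^z\le T$, and at $\mathbf Z=\boldsymbol\zeta$ otherwise. In both cases $\mathbf b=\mathbf e$ on the ball of radius $L$ around $\mathbf R_{\mathbf u}(t)-\mathbf Z(t)$, for $0\le t\le T$. By (22),

$$\langle|\mathbf q\cdot\dot{\mathbf Z}|^2\rangle\le CL^{-2z}(L_\parallel^2q_1^2+L^2q^2).$$

Let $\kappa(t)$ be $0$ for $t\le-1$, $1$ for $t\ge0$, and linear in between. Put $\mathbf h^0=u\,\kappa(t/L^z)\,\mathbf b(\mathbf x-\mathbf Z(t))$.

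For later use we estimate a functional $J_L\ge J$, obtained by inserting in (21) the weight $\Omega(Lq)=(Lq)^{1/2}+(Lq)^{-1/2}$. We have $|\partial_t\hat{\mathbf h}^0|\le u|\hat{\mathbf b}|(L^{-z}+|\mathbf q\cdot\dot{\mathbf Z}|)$. All the exponents $s=d-a\pm z\pm\frac12$ exceed $-d-1$, so (24) gives

$$\langle J_L(\mathbf h^0)\rangle\le Cu^2(T+L^z)L_\parallel L^{a-1-z}\le CE_L,\qquad E_L=u^2L^a\Big(1+\frac T{L^z}+\frac rL\Big).\tag{25}$$

It remains to remove the wave vectors above $q_0$. Let $\Gamma$ be a kernel whose transform is smooth, radial and supported in $q\le q_0$, with $0\le\hat\Gamma\le\hat\Gamma(0)=1$. Convolution with $\Gamma$ does not increase $J_L$. It leaves at the particle the error

$$\boldsymbol\eta(t)=u\big[\mathbf e-(\Gamma*\mathbf b)(\mathbf R_{\mathbf u}(t)-\mathbf Z(t))\big],\qquad0\le t\le T.$$

For $t<0$ put $\boldsymbol\eta(t)=\kappa(t)\boldsymbol\eta(0)$, which is deterministic. Since $\Gamma$ decays rapidly and $\mathbf b$ is constant within distance $L$ of the point in question,

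$$|\boldsymbol\eta|\le CuL^{-5},\qquad|\dot{\boldsymbol\eta}|\le CuL^{-5}\big(1+|\dot{\mathbf R}_{\mathbf u}|+|\dot{\mathbf Z}|\big).$$

Let $\mathsf G$ be a matrix kernel whose transform is $\Pi$ times a smooth radial bump supported in $q_0/2\le q\le q_0$. By isotropy we can normalize it so that $\mathsf G(0)$ is the identity. Then

$$\mathbf h_L=\Gamma*\mathbf h^0+\mathsf G(\mathbf x-\mathbf R_{\mathbf u}(t))\,\boldsymbol\eta(t)$$

is a control. If $u\le L^2$, then (11) and (22) give $\langle(1+|\dot{\mathbf R}_{\mathbf u}|+|\dot{\mathbf Z}|)^2\rangle\le CL^4$. The second term therefore contributes at most $Cu^2TL^{1/2-10+4}\le CE_L$ to $\langle J_L\rangle$. We have proved

$$\langle J_L(\mathbf h_L)\rangle\le CE_L\qquad\text{for }L\ge\max(1,\sqrt u).\tag{26}$$

We now choose the width. Note that $E_L\le3u^2rL^{a-1}$ when $z>1$ and $\ell\le L\le r$.

(i) If $r\le T^{1/z}$, take $L=T^{1/z}$. Then $E_L\le3I$. In the remaining cases $r>T^{1/z}$.

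(ii) If $a<1$, take $L=r$. If $a>1$ and $u\le1$, take $L=\ell$. Again $E_L\le3I$.

(iii) If $a=1$, let $\mathbf h$ be the average of the controls $\mathbf h_L$ over the widths $L=2^{-k}r$ lying in $[\sqrt{\ell r},r]$. Their number is $j\ge c\log(er/\ell)$. The sum $\sum_L1/\Omega(Lq)$ is bounded uniformly in $q$. The Cauchy–Schwarz inequality at each $\mathbf q$ therefore gives

$$\langle J(\mathbf h)\rangle\le Cj^{-2}\sum_L\langle J_L(\mathbf h_L)\rangle\le Cu^2r/j\le CI.$$

(iv) If $a>1$ and $u>1$, no smoothing is needed. In (23) take $L=1$ and $L_\parallel=u$, and replace $\psi$ by a real Schwartz function with $\psi(0)=1$ and transform supported in $q\le q_0$. Then $\mathbf b(0)=\mathbf e$, (24) still holds, and $\mathbf h=u\kappa(t)\mathbf b(\mathbf x-\mathbf R_{\mathbf u}(t))$ is a control. Since $\langle|\mathbf q\cdot\dot{\mathbf R}_{\mathbf u}|^2\rangle\le C(u^2q_1^2+q^2)$, we get $\langle J(\mathbf h)\rangle\le Cu^3T=CI$.

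In every case (21) gives (20). This completes the proof of the theorem.

Each of the two bounds shows that the other is sharp. Applying (9) at distance $r+K_0T^H$, and using (7), gives the lower bound $ce^{-CI}$ for $\mathrm{Prob}(|\mathbf R(T)|\ge r)$. Applying (8) at distance $r/2$ gives the upper bound $Ce^{-cI}$ for the probability in (9). (For $r\le2K_0T^H$ that bound is trivial, since $I$ is bounded.) Thus $I$ governs both the tail and the end point distribution viewed at resolution $T^H$.

For the correlations (1) we have $\ell=u^{-3/2}$ when $T^{3/5}\le r\le T$, and (6) reduces to (2). All the moments follow. Define $r_p$ by $I(r_p,T)=p$. The lower bound in (2) at $r_p$, and the upper bound together with $I(sr_p,T)\ge s^2p$ for $s\ge1$, give

$$c\,r_p\le\langle|\mathbf R(T)|^p\rangle^{1/p}\le C\,r_p,\qquad r_p=\min\{p^{2/5}T^{3/5},\;p^{1/3}T^{2/3}\},\tag{27}$$

for all $p,T\ge1$. The case $p=2$ confirms the $T^{6/5}$ law of ref. [3] for the Gaussian model.

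More generally, consider the line $z=1+a/2$, on which a particle crosses an eddy in about the lifetime of that eddy. With $X=r/T^H$, the rate for $1\le X\le T^{1-H}$ is, up to constant factors,

$$I=\begin{cases}X^{1/(1-H)},&1<a<2,\\ X^3/\log(eX),&a=1,\\ X^{2+a},&0<a<1.\end{cases}\tag{28}$$

The Fisher law therefore holds exactly when $a>1$. For $a<1$ a single eddy as large as the whole route is cheaper than a succession of small ones. The same three cases, which reflect the capacity of a line segment, were found by Goswami, Rodriguez and Severo and by Muirhead and Severo [19] for connection probabilities in Gaussian percolation.

We can also see, heuristically, where ref. [4] departs from (2). Uniform stretching inserted in a correlation decaying with exponent $4/3$ gives a variance of order $T^2r^{-4/3}$, and hence the rate $X^{2+4/3}$. In eq. (16) of that paper the factor $X^{4/3}$ appears inverted. The corrected rate is the last line of (28), which applies only for $a<1$. At $a=4/3$ it is cheaper to leave the trajectory unstretched below the scale $\ell$.

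Several questions remain open. We have not shown that the coefficient $b$ tends to a limit, and we have not bounded the density at resolutions finer than $T^H$. The argument uses the Gaussian statistics of the flow, and it does not cover the slowly varying flows with $z>1+a/2$.
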